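\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Se}{\mathcal{S}_{even}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title{Perturbed Fourier interpolation through Wirtinger's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ramos and Sousa showed that the nodes $\sqrt k$ in the Radchenko--Viazovska interpolation formula may be moved to $\sqrt{k+\eps_k}$ when $|\eps_k|\le\delta(1+k)^{-5/4}$. We give a short real-variable proof of their theorem. It uses the unperturbed result only in qualitative form, and it involves no estimate of the basis functions and no computation with modular forms. The same proof covers the larger range $|\eps_k|\le\delta(1+k)^{-1/2}$.
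\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Which values of a function $f$ and of its Fourier transform
\[
\widehat f(\xi)=\int_\R f(x)e^{-2\pi i x\xi}\dd x
\]
suffice to reconstruct $f$, and how accurately must the sampling points be placed? If $f\in L^2(\R)$ has spectrum in $[-1/2,1/2]$, the Shannon--Whittaker formula rebuilds it from its values on $\Z$, and Kadec's theorem \cite{Kadec} allows every integer to move by a fixed amount less than $1/4$. With no condition on the spectrum, Radchenko and Viazovska \cite{RV} used modular forms to construct functions $a_k$ such that
\begin{equation}\label{eq RV}
f(x)=\sum_{k\ge0}\Big(f(\sqrt k)\,a_k(x)+\widehat f(\sqrt k)\,\widehat{a_k}(x)\Big)
\end{equation}
for all $f$ in the space $\Se$ of real, even Schwartz functions. Three lines of later work concern us.
\begin{enumerate}
\item The size of the functions $a_k$ was studied by Bondarenko, Radchenko and Seip \cite{BRS}, and in finer detail by Berghaus, Bondarenko, Radchenko, Seip and Sun \cite{BBRSS}.
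\item Ramos and Sousa \cite{RS} proved that the nodes in \eqref{eq RV} can be perturbed. Ramos and Stoller \cite{RSt} took this to higher dimensions. Cassese and Ramos \cite{CR} showed that the perturbed basis functions are Schwartz when the perturbations decay slightly faster. These works rely on bounds for the modular basis functions.
\item Kulikov, Nazarov and Sodin \cite{KNS} used Wirtinger's inequality to obtain interpolation formulae for nodes that are denser than $\sqrt k$ by a constant factor. Lysen \cite{Lysen} proved uniqueness for some sequences of critical density, under a gap condition that the square roots do not satisfy. Szehr \cite{Szehr} expressed the method in terms of the harmonic oscillator.
\end{enumerate}
Our purpose is to prove the theorem of Ramos and Sousa with elementary tools of the third kind.

\subsection{Perturbations of the Radchenko--Viazovska formula}
We prove the following statement.

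\begin{theorem}\label{thm main}
For each integer $N\ge0$ there is $\delta>0$ with the following property. Let $\{\eps_k\}_{k\ge0}$ be real numbers with $\eps_0\ge0$ and
\[
|\eps_k|\le\delta(1+k)^{-1/2}\qquad(k\ge0).
\]
Then there are real, even, continuous functions $\theta_j,\eta_j$, $j\ge0$, such that
\begin{equation}\label{eq decay}
|\theta_j(x)|+|\eta_j(x)|+|\widehat{\theta_j}(x)|+|\widehat{\eta_j}(x)|\le C(1+j)^{C}(1+|x|)^{-N},
\end{equation}
where $C$ depends only on $N$, and every $f\in\Se$ satisfies
\begin{equation}\label{eq formula}
f(x)=\sum_{j\ge0}\Big(f(\sqrt{j+\eps_j})\,\theta_j(x)+\widehat f(\sqrt{j+\eps_j})\,\eta_j(x)\Big).
\end{equation}
The series converges absolutely and uniformly on $\R$.
\end{theorem}

The main theorem of Ramos and Sousa \cite[Theorem~1.4]{RS} is the case $N=10$, $\eps_0=0$, $\sup_k|\eps_k|(1+k)^{5/4}<\delta$. We refer throughout to the first arXiv version of their paper. The journal version, as quoted in \cite{CR}, has a further logarithmic factor in the hypothesis, and Theorem~\ref{thm main} contains both.

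Most of the work in \cite{RS} goes into pointwise bounds for $a_k$ and $a_k'$ that decay exponentially in $|x|/\sqrt k$. These require contour estimates for modular kernels, a cocycle argument for the theta group, averaged bounds from \cite{BRS}, and an optimization of Gelfand--Shilov type. Schur's test is then used to invert an infinite matrix. We need none of these steps.

\subsection{A sampling inequality}
We replace the pointwise bounds by a single inequality, in which the functions $a_k$ do not appear. Put
\[
D=\frac1{2\pi i}\frac{\mathrm d}{\mathrm dx},\qquad H=x^2+D^2,\qquad P=x^2-D^2,
\]
and, for integers $m\ge0$,
\[
\|f\|_m^2=\langle H^mf,f\rangle,\qquad [f]_m^2=\sum_{k\ge0}(1+k)^{m+1/2}|f(\sqrt k)|^2 .
\]

\begin{theorem}\label{thm sampling}
For every sufficiently large integer $m$ there is $C_m$ such that
\[
\|f\|_m\le C_m\big([f]_m+[\widehat f\,]_m\big)\qquad\text{for all } f\in\Se .
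\]
\end{theorem}

The idea of the proof is as follows. Suppose that $f$ and $\widehat f$ are small at the points $\sqrt k$. At this density Wirtinger's inequality is critical and gives no bound for $f$. It does bound $Pf$, so $f$ must resemble a slowly varying multiple of $\sin(\pi x^2)$. But the Fourier transform of $\sin(\pi x^2)$ is $\sin(\pi/4-\pi x^2)$, which is not small at $\sqrt k$, so the multiple must be small. These two steps prove Theorem~\ref{thm sampling} up to a lower order term. The Radchenko--Viazovska theorem, which is also the starting point of \cite{RS}, serves only to remove that term.

We take from \cite{KNS} the idea of applying Wirtinger's inequality to both $f$ and $\widehat f$ after subtracting a piecewise affine interpolant. The standard passage from a sampling inequality to an interpolation formula is also used there. Treating the displacement of the nodes as an operator of small norm is the strategy of \cite{RS}, and goes back to Paley and Wiener. What we add is the bound for $Pf$ at critical density and its combination with the phase shift $\pi/4$.

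\subsection{Organization}
Section~\ref{sec prelim} states the result we need from \cite{RV} and collects some facts about the operators $x$ and $D$. Section~\ref{sec proof} proves Theorem~\ref{thm sampling} and then Theorem~\ref{thm main}. Section~\ref{sec remarks}, which is not needed for the proofs, discusses the limits of the method.

\section{Preliminaries}\label{sec prelim}

\subsection{The unperturbed theorem}
Let $\mathfrak s$ be the Fr\'echet space of rapidly decreasing real sequences indexed by $k\ge0$.

\begin{theorem}[Theorem 2 in \cite{RV}]\label{thm RV}
The map $f\mapsto(\{f(\sqrt k)\}_k,\{\widehat f(\sqrt k)\}_k)$ is an isomorphism from $\Se$ onto the space of pairs $(c,d)\in\mathfrak s\times\mathfrak s$ with $\sum_{n\in\Z}c_{n^2}=\sum_{n\in\Z}d_{n^2}$.
\end{theorem}

This map is continuous and its range is closed, so its inverse is continuous by the open mapping theorem. Hence there are constants $C$ and $M$, whose values do not matter, such that
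\begin{equation}\label{eq soft}
\|f\|_{L^2}\le C\sup_{k\ge0}\,(1+k)^M\big(|f(\sqrt k)|+|\widehat f(\sqrt k)|\big)\qquad(f\in\Se).
\end{equation}
We use nothing else from \cite{RV}.

\subsection{Hermite norms}
In this subsection and the next, $f$ is any complex Schwartz function. The Hermite functions $h_n$ form an orthonormal basis of $L^2(\R)$, with $Hh_n=\frac{2n+1}{2\pi}h_n$ and $\widehat{h_n}=(-i)^nh_n$. Thus $\|f\|_m^2=\sum_n(\frac{2n+1}{2\pi})^m|\langle f,h_n\rangle|^2$. It follows that $\|\widehat f\|_m=\|f\|_m$, that $\|f\|_k\lesssim\|f\|_m$ for $k\le m$, and that
\begin{equation}\label{eq interp}
\|f\|_{m-1}\le\kappa\|f\|_m+C_{\kappa,m}\|f\|_{L^2}\qquad\text{for every }\kappa>0 .
\end{equation}

A \emph{word} of length $k$ is a product of $k$ operators, each equal to $x$ or $D$. Its adjoint is the reversed word. Both $xh_n$ and $Dh_n$ are combinations of $h_{n\pm1}$ with coefficients $O(\sqrt{n+1})$, so
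\begin{equation}\label{eq word}
\|wf\|\lesssim\|f\|_k\qquad\text{for every word $w$ of length at most $k$.}
\end{equation}
Applying $\sup|\phi|^2\le\|\phi\|\,\|\phi'\|$ to $\phi=f$ and $\phi=x^{m-1}f$, we also get
\begin{equation}\label{eq sup}
(1+|x|)^{m-1}|f(x)|\lesssim\|f\|_m\qquad(m\ge1).
\end{equation}

\subsection{Symbols}
An \emph{operator of degree $k$} will mean a \emph{real} linear combination of words of length exactly $k$. Its \emph{symbol} is the homogeneous polynomial obtained by replacing $D$ with a variable $\xi$ that commutes with $x$. Part (2) below is an elementary case of the Fefferman--Phong inequality \cite{FP}.

\begin{lemma}\label{lemma symbol}
Let $A$ be an operator of degree $k$ with symbol $p$.
\begin{enumerate}
\item If $k\ge2$ and $x^2-\xi^2$ divides $p$, then $\|Af\|\lesssim_A\|Pf\|_{k-2}+\|f\|_{k-2}$.
\item If $k=2l\ge4$ and $p\ge0$ on $\R^2$, then $\Re\langle Af,f\rangle\ge-C_A\|f\|_{l-2}^2$.
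\end{enumerate}
\end{lemma}

\begin{proof}
Since $Dx-xD=1/(2\pi i)$, reordering letters shows that an operator of degree $k$ with symbol zero is $i$ times an operator of degree $k-2$. For (1), choose $B$ of degree $k-2$ such that $A-BP$ has symbol zero, and use \eqref{eq word}.

For (2), suppose first that $p=0$, so that $A=iB$ with $B$ of degree $2l-2$. Then $B-B^*$ also has symbol zero, so $A+A^*=i(B-B^*)$ has degree $2l-4$. Moving half of each word across the inner product, we obtain $|\Re\langle Af,f\rangle|\lesssim_A\|f\|_{l-2}^2$ from \eqref{eq word}. For general $p\ge0$, pairing conjugate linear factors gives $p=|q_1+iq_2|^2=q_1^2+q_2^2$ with real forms $q_1,q_2$ of degree $l$. Take $Q_1,Q_2$ with these symbols and apply the first case to $A-Q_1^*Q_1-Q_2^*Q_2$.
\end{proof}

\subsection{Notation}
The norm and inner product of $L^2(\R)$ are $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$. We write $X\lesssim Y$ for $X\le CY$, where $C$ may depend on the integer indices of the norms involved, but not on $f$, $\delta$ or $\{\eps_k\}$. We shall use the identities
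\[
\widehat{xf}=-D\widehat f,\qquad \widehat{Df}=x\widehat f,\qquad \widehat{Pf}=-P\widehat f .
\]

\section{Perturbed interpolation at square roots}\label{sec proof}

\subsection{Proof of the sampling inequality}
In the next two propositions $m\ge4$, and $f\in\Se$ satisfies $\widehat f=\sigma f$ with $\sigma\in\{1,-1\}$.

\begin{proposition}\label{prop wirtinger}
We have $\|Pf\|_{m-1}\lesssim[f]_m+\|f\|_{m-1}$.
\end{proposition}

\begin{proof}
We bound $\langle Pg,g\rangle$, where $g=x^mf$, from above and from below.

\smallskip\noindent\textit{Upper bound.}
For $t\ge0$ put
\[
G(t)=t^{1/4}g(\sqrt t),\qquad V=G''+\pi^2G .
\]
Then $G\in C^2[0,\infty)$, $G(0)=0$, and $\sum_kG(k)^2\le[f]_m^2$. Let $L$ agree with $G$ at the nonnegative integers and be affine in between. Then $\int_0^\infty L^2\le[f]_m^2$ and $\int_0^\infty(L')^2\le4[f]_m^2$. Wirtinger's inequality on each interval $[k,k+1]$ gives
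\[
\pi^2\int_0^\infty(G-L)^2\le\int_0^\infty(G'-L')^2 .
\]
Expand the squares and integrate by parts. There are no boundary terms, since $G(0)=L(0)=0$ and all the functions decay rapidly. We get
\begin{equation}\label{eq wirt}
\int_0^\infty VG\le2\int_0^\infty VL+\int_0^\infty(L')^2\le2[f]_m\|V\|_{L^2(0,\infty)}+4[f]_m^2 .
\end{equation}
By the chain rule, $V(x^2)=x^{-3/2}\big(\pi^2Pg-\frac3{16}x^{-2}g\big)$ for $x>0$. Substituting $t=x^2$ and using that $g$ is even or odd, we find
\[
\int_0^\infty VG=\pi^2\langle Pg,g\rangle-\tfrac3{16}\|x^{m-1}f\|^2,\qquad
\|V\|_{L^2(0,\infty)}=\big\|\pi^2x^{-1}Pg-\tfrac3{16}x^{m-3}f\big\| .
\]
The difference $x^{-1}Pg-x^{m-1}Pf$ is a linear combination of $x^{m-2}f'$ and $x^{m-3}f$. Hence $\|V\|_{L^2(0,\infty)}\lesssim\|Pf\|_{m-1}+\|f\|_{m-1}$, and \eqref{eq wirt} yields
\begin{equation}\label{eq upper}
\langle Pg,g\rangle\le C\big([f]_m\|Pf\|_{m-1}+[f]_m^2+\|f\|_{m-1}^2\big).
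\end{equation}

\smallskip\noindent\textit{Lower bound.}
The Fourier transform of $D^mf$ is $\sigma g$, so $\langle PD^mf,D^mf\rangle=-\langle Pg,g\rangle$. Therefore
\[
2\langle Pg,g\rangle=\big\langle(x^mPx^m-D^mPD^m)f,f\big\rangle .
\]
The operator on the right has degree $2m+2$, and its symbol is
\[
(x^{2m}-\xi^{2m})(x^2-\xi^2)=(x^2-\xi^2)^2\sum_{j=0}^{m-1}x^{2j}\xi^{2(m-1-j)}\ge2^{1-m}(x^2-\xi^2)^2(x^2+\xi^2)^{m-1}.
\]
The last expression is the symbol of $2^{1-m}PH^{m-1}P$. Applying Lemma~\ref{lemma symbol}(2) to the difference of the two operators, we obtain
\[
\|Pf\|_{m-1}^2\le2^m\langle Pg,g\rangle+C\|f\|_{m-1}^2 .
\]
Together with \eqref{eq upper}, this is a quadratic inequality for $\|Pf\|_{m-1}$ that gives the claim.
\end{proof}

\begin{proposition}\label{prop phase}
We have $\|f\|_m\lesssim E$, where $E=\|Pf\|_{m-1}+[f]_m+\|f\|_{m-1}$.
\end{proposition}

\begin{proof}
Put
\[
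u=x^{m-1}(x+D)f,\qquad v=e^{-i\pi x^2}u .
\]
Since $f$ is real, $\Re u=x^mf$ and $\overline u=x^{m-1}(x-D)f$. Also
\[
Dv=e^{-i\pi x^2}(D-x)x^{m-1}(x+D)f,
\]
so Lemma~\ref{lemma symbol}(1) gives $\|v'\|\lesssim E$. Let $w=e^{i\pi x^2}\widehat u$. We estimate the three terms on the right of the identity
\begin{equation}\label{eq three}
(e^{i\pi/4}+\sigma)\,v=\sigma(v+\overline v)+(w-\sigma\overline v)+(e^{i\pi/4}v-w).
\end{equation}

\smallskip\noindent\textit{First term.}
The function $\phi=\Re v$ satisfies $\phi(n)=(-1)^nn^mf(n)$ for $n\in\Z$. The terms $k=n^2$ of $[f]_m^2$ show that $\sum_n\phi(n)^2\le2[f]_m^2$. Summing the inequalities $\int_n^{n+1}\phi^2\le2\phi(n)^2+2\int_n^{n+1}(\phi')^2$, we get $\|v+\overline v\|\lesssim[f]_m+\|v'\|\lesssim E$.

\smallskip\noindent\textit{Second term.}
We have $\widehat u=\sigma(-D)^{m-1}(x-D)f$, and so
\[
e^{-i\pi x^2}(w-\sigma\overline v)=\widehat u-\sigma\overline u=\sigma\big((-D)^{m-1}-x^{m-1}\big)(x-D)f .
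\]
The operator on the right has degree $m$, and its symbol vanishes on both lines $\xi=\pm x$. By Lemma~\ref{lemma symbol}(1), $\|w-\sigma\overline v\|\lesssim E$.

\smallskip\noindent\textit{Third term.}
Completing the square gives $w(x)=\int_\R e^{i\pi(x-y)^2}v(y)\dd y$. By the Fresnel integral,
\begin{equation}\label{eq fresnel}
\widehat w(\xi)=e^{i\pi/4}e^{-i\pi\xi^2}\,\widehat v(\xi).
\end{equation}
As $|e^{-i\pi\xi^2}-1|\le\sqrt{2\pi}\,|\xi|$, Plancherel's theorem gives $\|e^{i\pi/4}v-w\|\lesssim\|v'\|\lesssim E$.

\smallskip
Since $e^{i\pi/4}+\sigma\ne0$, we conclude from \eqref{eq three} that $\|v\|\lesssim E$. Hence $\|D^mf\|=\|x^mf\|\le\|u\|=\|v\|\lesssim E$. Finally, Lemma~\ref{lemma symbol}(2) applied to $2^m(x^{2m}+D^{2m})-H^m$ gives
\[
\|f\|_m^2\le2^m\big(\|x^mf\|^2+\|D^mf\|^2\big)+C\|f\|_{m-2}^2\lesssim E^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm sampling}]
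Let $m\ge\max(4,2M)$, with $M$ as in \eqref{eq soft}. If $\widehat f=\pm f$, the two propositions give $\|f\|_m\lesssim[f]_m+\|f\|_{m-1}$. By \eqref{eq interp} with $\kappa$ small, and then by \eqref{eq soft},
\[
\|f\|_m\lesssim[f]_m+\|f\|\lesssim[f]_m .
\]
For general $f\in\Se$, apply this to $(f+\widehat f\,)/2$ and $(f-\widehat f\,)/2$ and add.
\end{proof}

\subsection{Proof of the main result}\label{sec main}
Fix $m\ge\max(4,2M,N+1)$, let $\delta\le1/2$, and write $\lambda_k=\sqrt{k+\eps_k}$. Let $Y$ be the Hilbert space of pairs of real sequences with norm $\|(c,d)\|_Y^2=\sum_{k\ge0}(1+k)^{m+1/2}(c_k^2+d_k^2)$. Define $S_0,S_\eps\colon\Se\to Y$ by
\[
S_0f=\big(\{f(\sqrt k)\}_k,\{\widehat f(\sqrt k)\}_k\big),\qquad
S_\eps f=\big(\{f(\lambda_k)\}_k,\{\widehat f(\lambda_k)\}_k\big).
\]

For $k\ge1$, the interval $J_k=[\sqrt{k-1/2},\sqrt{k+1/2}]$ has length comparable to $k^{-1/2}$. It contains $\sqrt k$ and $\lambda_k$, and $|\lambda_k-\sqrt k|\le\delta/k$. The mean value theorem and the elementary bound $\sup_J|\phi|^2\le2|J|^{-1}\int_J|\phi|^2+2|J|\int_J|\phi'|^2$, with $\phi=f'$, give
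\[
k^{m+1/2}|f(\lambda_k)-f(\sqrt k)|^2\le\delta^2k^{m-3/2}\sup_{J_k}|f'|^2
\lesssim\delta^2\int_{J_k}\big(|x^{m-1}f'|^2+|x^{m-2}f''|^2\big)\dd x .
\]
For $k=0$ we use $f'(0)=0$ and \eqref{eq sup} to get $|f(\lambda_0)-f(0)|\le\eps_0\sup|f''|\lesssim\delta\|f\|_m$. Summing over $k$, using \eqref{eq word}, and doing the same for $\widehat f$, we obtain
\[
\|S_\eps f-S_0f\|_Y\lesssim\delta\|f\|_m .
\]
Theorem~\ref{thm sampling} says that $\|f\|_m\lesssim\|S_0f\|_Y$. So, if $\delta$ is small enough in terms of $m$,
\begin{equation}\label{eq perturbed}
\|f\|_m\lesssim\|S_\eps f\|_Y\qquad(f\in\Se).
\end{equation}

Let $X$ be the closure of $\Se$ in the norm $\|\cdot\|_m$. By \eqref{eq sup}, its elements $\phi$ are real, even, continuous functions with
\begin{equation}\label{eq X}
|\phi(x)|+|\widehat\phi(x)|\lesssim\|\phi\|_m(1+|x|)^{-N}.
\end{equation}
By \eqref{eq perturbed}, the map $S_\eps f\mapsto f$ is well defined and bounded from a subspace of $Y$ to $X$. Extend it by continuity to the closure of that subspace, and by zero to the orthogonal complement. This gives a linear map $R\colon Y\to X$ with $\|R\|\lesssim1$ and $RS_\eps f=f$. With $e_j$ the $j$-th unit sequence, set
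\[
\theta_j=R(e_j,0),\qquad\eta_j=R(0,e_j).
\]
Then $\|\theta_j\|_m+\|\eta_j\|_m\lesssim(1+j)^{m/2+1/4}$, and \eqref{eq decay} follows from \eqref{eq X}. Applying $R$ to the expansion of $S_\eps f$ in unit sequences gives \eqref{eq formula}. Since $f(\lambda_j)$ and $\widehat f(\lambda_j)$ decrease rapidly, the series converges absolutely and uniformly. This proves Theorem~\ref{thm main}.\qed

\section{Comments and Remarks}\label{sec remarks}

\subsection{Optimality of the sampling inequality}
The exponent $m+1/2$ in Theorem~\ref{thm sampling} cannot be lowered. To see this, take $r$ large and put
\[
v_r(x)=e^{-\pi x^2/r^2}\cos(\pi x),\qquad f_r(x)=v_r(x)\sin(\pi x^2).
\]
Then $f_r(\sqrt k)=0$ for all $k$, and $\|f_r\|_m\gtrsim\|x^mf_r\|\gtrsim r^{m+1/2}$. Define $w_r$ from $v_r$ by \eqref{eq fresnel}. As $v_r$ is real and even, $\widehat{f_r}=\Im(e^{-i\pi x^2}w_r)$. The multiplier in \eqref{eq fresnel} equals $1$ at the frequencies $\pm1/2$, and a change of variables gives
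\[
w_r-v_r=\frac1r\sum_\pm e^{\pm i\pi x}\psi_{r,\pm}(x/r),\qquad
\widehat{\psi_{r,\pm}}(\xi)=\frac r2\big(e^{-i\pi(\pm\xi/r+\xi^2/r^2)}-1\big)e^{-\pi\xi^2}.
\]
The functions $\psi_{r,\pm}$, $r\ge1$, form a bounded set in the Schwartz space. Hence
\[
|\widehat{f_r}(\sqrt k)|=|\Im(w_r-v_r)(\sqrt k)|\lesssim_Kr^{-1}(1+k/r^2)^{-K}
\]
for every $K$, and $\sum_k(1+k)^s|\widehat{f_r}(\sqrt k)|^2\lesssim_s r^{2s}$ for $s\ge0$. The inequality with weight $(1+k)^s$ therefore requires $s\ge m+1/2$.

\subsection{Larger perturbations and regularity}
Ramos and Sousa conjecture \cite[\S6.2]{RS} that, for every $a>0$, perturbations with $|\eps_k|\le\delta k^{-a}$ and $\delta$ small still allow $f$ to be recovered. Theorem~\ref{thm main} proves this for $a\ge1/2$. The example above shows that one cannot go further by lowering the weight in Theorem~\ref{thm sampling}, but it does not decide the conjecture for $a<1/2$.

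Our $\delta$ depends on $N$, so we do not claim that $\theta_j$ and $\eta_j$ are Schwartz functions. That property is proved in \cite{CR} for small perturbations of order $(1+k)^{-a}$ with $a>5/4$.

\end{document}
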